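# Sampling compact districtings without mixing

Claude

*Autonomous unpublished manuscript*

**Abstract.** A political districting is judged to be an outlier by comparison with a random districting that is contiguous, balanced in population and compact. The Markov chains used for this comparison come with no useful mixing guarantee. The significance tests that avoid mixing can reject a districting, but cannot say what a typical one looks like.

We show that the comparison distribution itself can be computed in polynomial time. For any fixed $k$ and $C$, we approximately count, and almost uniformly sample, the partitions of the $n\times n$ grid into $k$ simply connected districts whose borders have total length at most $Cn$. Any population tolerance up to 50% is allowed, including exact equality. The counting is deterministic, and it gives the full distribution of election outcomes. On irregular planar maps with precincts of comparable size, we do the same for districtings weighted by $\lambda^{\text{border length}}$, throughout the subcritical regime of the self-avoiding walk. This range is best possible: on maps drawn in the square lattice, the problem passes from polynomial time to NP-hard at the reciprocal of the connective constant.

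## 1. Introduction

To call an observation unusual is to say that only a small part of some distribution is as extreme. When the distribution is uniform on a large, implicitly described set, this is a counting problem. The standard approach is to run a Markov chain on the set, and its conclusions are only as reliable as our knowledge of the mixing time.

Political districting is a prominent case in which that knowledge is missing. Chikina, Frieze and Pegden [8] took as their null hypothesis the uniform distribution on districtings with contiguous, simply connected districts, nearly equal populations, and a compactness constraint such as a bound on total perimeter. They showed that this hypothesis can be rejected rigorously without sampling from it; see also [4, 7]. They also pointed out what their method leaves unanswered: how many seats does each party win in a typical districting?

In this paper we answer such questions in polynomial time, with no Markov chain. For a districting $\sigma$ with $k$ districts, let $\ell(\sigma)$ be the number of edges in the borders between districts. The *tally* of $\sigma$ consists of $\ell(\sigma)$ and the population and vote totals of each district. We call a family of distributions $\pi(\sigma)=w(\sigma)/Z$ on maps of size $n$ **tractable** if, for any $0<\delta<1$, in time $(n/\delta)^{O(1)}$ one can

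- deterministically compute $Z$ within a factor $1\pm\delta$,
- deterministically compute the distribution of the tally within total variation distance $\delta$, and
- draw a districting whose distribution is within total variation distance $\delta$ of $\pi$.

If $Z=0$, the algorithm must report this.

Let $\Sigma(L,\varepsilon)$ be the set of districtings with $\ell\le L$ in which every district's population is within a factor $1\pm\varepsilon$ of the average. On the grid the district perimeters sum to $2\ell+4n$, so the bound on $\ell$ is the perimeter constraint of [8].

**Theorem 1.1.** *Fix $k\ge2$ and $C>0$. On the $n\times n$ grid with equal precinct populations, the uniform distributions on $\Sigma(L,\varepsilon)$, for $L\le Cn$ and $0\le\varepsilon\le\frac12$, are tractable.*

We deduce this from a theorem that needs no lattice structure. Its terms are defined in Section 2. Roughly, a $D$-map is a planar map whose precincts have comparable sizes, and its growth $\nu$ bounds the exponential growth rate of its self-avoiding paths. The basic admissible weight is $\lambda^{\ell(\sigma)}$ times a Lipschitz penalty for population imbalance.

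**Theorem 1.2.** *Fix $k,D,B,\nu,A$ and $0<\lambda<1/\nu$. On $D$-maps of growth $(B,\nu)$, the distributions given by $(\lambda,A)$-admissible weights are tractable.*

For maps drawn in $\mathbb Z^2$, this covers all $\lambda<1/\mu$, where $\mu\approx2.638$ is the connective constant of the square lattice. In the Supplement we show that this is the exact computational threshold.

**Theorem 1.3.** *For every rational $\lambda\in(1/\mu,1)$ there is a $D$ with the following property. Unless $\mathrm{NP}=\mathrm{RP}$, no polynomial-time algorithm samples within total variation distance $\frac12$ from the distribution $\pi\propto\lambda^{\ell}$ on 2-districtings of $D$-maps that are subgraphs of $\mathbb Z^2$.*

The positive results rest on one procedure.

> **The light-cut algorithm.** Cut the map along a line that meets the district borders a bounded number of times, and do the same to both halves, until the pieces have logarithmic size. Count, by dynamic programming, all districtings for which this succeeds.

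The procedure fails on some districtings, such as those containing a tight spiral. The main work is to show that these are rare: with high probability, *every* square of side $r\gg\log n$ contains only $O(r)$ border edges. We never need to know the shapes of the districts, nor to move from one shape to another.

The closest earlier result is due to Pegden and Sevekari [18]. They use dynamic programming to sample self-avoiding paths whose length exceeds the minimum $n$ by $O(n^{1-c})$, and from these they obtain 2-partitions of nearly minimum perimeter. Theorem 1.1 allows any constant multiple of the minimum, any fixed number of districts, and population constraints. Cannon, Pegden and Tucker-Foltz [6] sample balanced partitions of grids in polynomial time from a different distribution, which weights a partition by the numbers of spanning trees of its parts. Transfer-matrix methods [5] take time exponential in the side of the grid. So do the mixing bounds of Frieze and Pegden [10], which concern districts of bounded size. Najt, DeFord and Solomon proved hardness on general planar graphs [15], and studied the transition at $1/\mu$ experimentally [16]. Theorems 1.2 and 1.3 show that this transition is also computational, as is known for the uniqueness threshold of the hard-core model [19].

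Several ideas in our proofs are borrowed. Shifted dissections and local redrawing come from Arora's approximation schemes [3]. There it suffices to capture one nearly optimal solution, whereas we must capture almost all solutions, each exactly once. Lemma 4.1 is a Peierls argument. Lemmas 4.2 and 5.3 are discrete analogues of the density estimates and volume-fixing variations in Almgren's theory of clusters [2].

## 2. Definitions

Distances in the plane are measured in the maximum norm. For population vectors, $\|\cdot\|$ is the $1$-norm. Implied constants may depend on the fixed parameters. We assume that $n$ is large, since small maps can be handled by enumeration.

A **$D$-map** of size $n$ is a 2-connected straight-line plane graph $H$ whose outer cycle $\partial$ is the boundary of the *state* $[0,n]^2$. Its bounded faces are the *precincts*. We require that each precinct has diameter at most $D$, and that each unit square contains at most $D$ vertices. In particular, degrees are bounded. Each precinct has a population and a vote count for each of two parties, all integers in $[0,D]$. The *grid* is the map whose precincts are unit squares.

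The map has **growth** $(B,\nu)$, where $\nu\ge1$, if at most $B\nu^j$ self-avoiding paths of length $j$ start at any vertex. For example, $\nu=2$ is allowed for every map of maximum degree 3.

A **districting** $\sigma$ is a partition of the precincts into $k\ge2$ numbered districts, each with connected and simply connected interior. Its *border graph* $\Gamma$ consists of $\partial$ and the $\ell(\sigma)$ edges that separate different districts. Equivalently, $\Gamma$ is a connected bridgeless subgraph of $H$ that contains $\partial$ and has $k$ numbered bounded faces. By Euler's formula, $\Gamma$ has at most $2k$ *branch vertices*, of degree at least 3. These cut it into at most $3k$ paths, which may be closed. We write $p(\sigma)\in\mathbb Z^k$ for the vector of district populations.

A weight $w(\ell,p)\ge0$ is **$(\lambda,A)$-admissible** if
$$w(\ell,p)\le\lambda^{g}\,w(\ell',p')\quad\text{whenever}\quad g:=\ell-\ell'-A\Big(\log n+\frac{\|p-p'\|}{n}\Big)\ge0.\tag{1}$$
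It defines the distribution $\pi(\sigma)=w(\ell(\sigma),p(\sigma))/Z$. We assume that $w$ can be evaluated to polynomially many significant bits in polynomial time, and we ignore rounding. If $J$ satisfies
$$|J(p)-J(p')|\le A\big(\log n+\|p-p'\|/n\big),\tag{2}$$
and $E=\ell+J(p)$, then $\lambda^E$, $\lambda^E\mathbf 1_{\{\ell\le L\}}$ and $\lambda^E\mathbf 1_{\{E\le L\}}$ are all admissible.

We record two simple facts. For the first, label each side of each edge of $\Gamma$ by the district on that side, using $0$ for the exterior.

**Observation 2.1.** *A labeled subgraph of $H$ comes from a districting if and only if:*

1. *it contains $\partial$, the label $0$ appears exactly on the outer side of $\partial$, the two labels of each edge differ, and at each vertex the two labels facing each angle agree; and*
2. *it is connected, has $k-1$ more edges than vertices, and uses every label.*

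Indeed, such a graph has $k+1$ faces, each carrying a single label, so faces and labels correspond bijectively.

**Observation 2.2 (tracing).** *A polygonal curve of length $x$ in the state can be followed, within distance $D$, by a walk in $H$ that uses $O(x+1)$ distinct edges.*

To see this, walk along the boundaries of the precincts that the curve meets. Consequently, well-separated squares and crosscuts give disjoint cycles and crosscuts in $H$. Similarly, well-separated horizontal and vertical segments give a grid minor, and hence a *wall*, meaning a subdivided piece of the hexagonal lattice.

## 3. Describing a typical districting

Let $\omega$ be an efficiently computable function of the tally, and let $\sigma_0$ be an enacted districting. If $\pi$ is tractable, then
$$\pi\{\sigma:\omega(\sigma)\le\omega(\sigma_0)\}$$
can be computed deterministically within $\pm\delta$. Adding $\delta$ to the estimate gives a valid $p$-value. The estimate also ranks $\sigma_0$ among *all* valid districtings, whereas a trajectory ranks it among those that the chain visits. Both label functions of [8], the variance and the median–mean difference, are functions of the tally. So is the number of seats, whose whole distribution we therefore obtain.

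A better analysis of the chain of [8], which moves one precinct at a time, could not give Theorem 1.1. Take $k=2$, $L=1.1n$ and $\varepsilon=0.02$. The border must join opposite sides of the square, and no sequence of legal moves turns a nearly horizontal border into a nearly vertical one.

Real precincts have unequal populations. Theorem 1.2 allows this when imbalance is penalized. We can also enforce a strict tolerance, provided that the algorithm may relax it by an arbitrarily small fixed amount. The proof is in the Supplement.

**Corollary 3.1.** *Fix $\eta>0$ and $C$, together with the parameters of Theorem 1.2. Suppose that the total population is at least $n^2/D$, that $\varepsilon\le\frac12$ and $L\le Cn$, and that $\Sigma(L,\varepsilon)\neq\emptyset$. For each of the following distributions, one can find in polynomial time an $\varepsilon'\in[\varepsilon,\varepsilon+\eta]$, independent of the votes, for which it is tractable:*

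*(a) on a $D$-map, the distribution proportional to $\lambda^\ell$ on $\Sigma(\infty,\varepsilon')$;*

*(b) on the grid, with arbitrary populations in $[0,D]$, the uniform distribution on $\Sigma(L,\varepsilon')$.*

These results have limits. The exponents depend on the fixed parameters, including $k$, and are far too large for practical use. We do not treat the Polsby–Popper constraints that are also used in [8]. Uniform sampling on the grid with no compactness constraint remains open, as does the critical case $\lambda=1/\mu$.

## 4. Proof of Theorem 1.2

Put $t=\lceil\log(n/\delta)\rceil+t_0$, where $t_0$ is a large constant chosen below. We first show that a typical districting cannot be shortened cheaply. We then deduce that its borders are sparse at all scales above $t$, and finally we count districtings with sparse borders.

### 4.1. Shortcuts are unlikely

Let $\sigma,\sigma'$ have border graphs $\Gamma,\Gamma'$, viewed as edge sets, and population vectors $p,p'$. We call $\sigma'$ a *shortcut* for $\sigma$ if some nonempty connected edge set $S\supseteq\Gamma'\setminus\Gamma$ satisfies
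$$u:=|\Gamma\setminus\Gamma'|\ \ge\ K_1\big(|S|+t+\|p-p'\|/n\big).\tag{3}$$

**Lemma 4.1.** *If $K_1$ is a large enough constant, independent of $t_0$, then $\sigma\sim\pi$ has a shortcut with probability at most $\delta/4$.*

*Proof.* Fix $\zeta\in(\lambda,1/\nu)$. Given $\sigma'$ and $u$, we count the possible $\sigma$. Since $H$ has bounded degree and $S$ is connected, there are $n^{O(1)}e^{O(u/K_1)}$ choices for $S$, for $\Gamma\cap S$, and for the branch vertices of $\Gamma$.

It remains to specify $F=\Gamma\setminus(\Gamma'\cup S)$ and to number the districts. As $\Gamma'$ has no leaves, $F$ is an edge-disjoint union of paths, possibly closed, whose ends are vertices of $S$ or branch vertices of $\Gamma$. There are $O(u/K_1)$ directed edges leaving these vertices, and each begins at most one path. The sum of $\zeta^{\text{length}}$ over the paths with a given first edge is $O(1)$, because $\zeta\nu<1$. Hence $\sum_F\zeta^{|F|}\le e^{O(u/K_1)}$. Since $|F|\le u$, there are at most $n^{O(1)}e^{O(u/K_1)}\zeta^{-u}$ choices for $\sigma$.

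By (1) and (3), each satisfies $w(\sigma)\le\lambda^{u-(1+A)u/K_1}w(\sigma')$. Summing over $\sigma'$ and $u$, for large $K_1$ the probability in question is at most
$$n^{O(1)}\sum_{u\ge K_1t}(\lambda/\zeta)^{u/2}\le\delta/4.\qquad\square$$

### 4.2. Borders without shortcuts are sparse

**Lemma 4.2.** *There are constants $K$ and $t_0$ such that, if $\sigma$ has no shortcut, then for every $r\ge t$ at most $Kr$ vertices of $\Gamma$ lie within distance $r$ of any given point of the state.*

A small square may be crossed by many border segments, and redrawing all of them would be expensive. However, only boundedly many segments enter a square of side comparable to $n$. We follow these inward until they first reach the small square, and redraw everything beyond those points.

*Proof.* We choose a small constant $\eta<\frac1{10}$ depending only on $K_1$ and $D$, then $K$, and then $t_0$. Implied constants in this proof do not depend on $K$ or $t_0$.

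Tracing $k-1$ vertical lines gives a districting with $O(n)$ edges. It is not a shortcut when $S$ is its whole border graph, so $|\Gamma|=O(n+t)$. For large $K$, this proves the claim when $r\ge\eta n/5$.

Suppose that the claim fails at a point $z$, and let $Q(\rho)$ be the part of the state within distance $\rho$ of $z$. By repeatedly doubling $r$, we may assume that $Q(r)$ contains more than $Kr$ vertices of $\Gamma$, while $Q(4r)$ contains at most $4Kr$. Then $t\le r<\eta n/5$ and $|\Gamma|=O(n)$.

By averaging, choose $R\in[\eta n,2\eta n]$, with no vertex at distance exactly $R$ from $z$, such that only $O(1)$ edges of $\Gamma$ have exactly one end in $Q(R)$. Call the ends of these edges, together with the branch vertices, *nodes*. The nodes cut $\Gamma$ into $M=O(1)$ paths, which we call *strands*.

**Step 1: choosing an annulus.** Let $b$ be a large multiple of $DM$, and let $\rho_i=3r-ib$. Among the indices $0\le i<r/b$, discard $i$ if

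(a) $Q(\rho_i)\setminus Q(\rho_{i+1})$ contains a node;

(b) some strand has a vertex in $Q(\rho_i)$ but none in $Q(\rho_{i+1})$, or some side of the state meets $Q(\rho_i)$ but not $Q(\rho_{i+1})$; or

(c) some strand, in one of its two directions, takes more than $r/D$ steps between its first vertex in $Q(\rho_i)$ and its first vertex in $Q(\rho_{i+1})$.

Rules (a) and (b) discard $O(1)$ indices. In (c), the first $\lfloor r/D\rfloor$ of these steps lie in $Q(4r)$. For a fixed directed strand they are disjoint for different $i$, so (c) discards $O(K)$ indices. Since $r\ge t_0$, some index survives when $t_0$ is large. Fix it, and put $\rho=\rho_i$ and $\rho'=\rho_{i+1}$.

**Step 2: the part that is kept.** Let $\Gamma_{\rm out}$ be the union of all walks in $\Gamma$ that start outside $Q(R)$ and have no vertex in $Q(\rho)$, except possibly the last. Call its vertices in $Q(\rho)$ *tips*.

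By (a), a tip is not a node, so it is the first vertex in $Q(\rho)$ of a directed strand. By (b), that strand continues to $Q(\rho')$, so the tip is a leaf of $\Gamma_{\rm out}$. Its *tail* is the continuation of the strand, stopped one step before $Q(\rho')$. The tails are pairwise disjoint and meet $\Gamma_{\rm out}$ only at their tips. By (c), each lies in $Q(4r)$ and has $O(r)$ edges.

If $\partial$ meets $Q(\rho)$, then exactly two tips lie on $\partial$, and $I=\partial\cap Q(\rho')$ is an arc containing a side of the rectangle $Q(\rho')$. Otherwise put $I=\emptyset$. From now on, "tips" and "tails" refer only to those off $\partial$. Let $m\le2M$ be their number.

Let $W$ be the component of $\operatorname{int}Q(R)\setminus\Gamma_{\rm out}$ that contains $\operatorname{int}Q(\rho-D)$. Every component of $\Gamma_{\rm out}$ leaves $Q(R)$, so $W$ is an open disc. The graph $\Gamma_{\rm in}=\Gamma\setminus(\Gamma_{\rm out}\cup\partial)$ is attached to the rest of $\Gamma$ only at the tips and at nodes on $I$. Since $\Gamma$ is connected, $\Gamma_{\rm in}$ lies in $W$, apart from these points of attachment.

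**Step 3: leading the tips to a wall.** By tracing, we find the following subgraphs of $H$, with $O(r)$ edges in all.

- A wall of large constant size in $Q(\rho')$, disjoint from $\partial$.
- Disjoint *rings*, $m$ in number, in $Q(\rho-6D)\setminus Q(\rho'+2D)$. Each separates the inner from the outer boundary of this region. A ring is a cycle if $I=\emptyset$, and otherwise a crosscut of the state, from which we delete its two ends.
- Disjoint *rails*, $m$ in number, which run from the perimeter of the wall across all the rings, within $Q(\rho-D)$ and avoiding $\partial$.
- If $I\ne\emptyset$, disjoint *legs*, $2k$ in number, which run from the perimeter of the wall to $I$, within $Q(\rho')$ and avoiding the rails.

The rails and legs leave the wall at well-spaced points. Every ring meets every tail and every rail. A set of fewer than $m$ vertices misses some tail, some ring and some rail. By Menger's theorem, the union of the tails, rings and rails therefore contains $m$ disjoint paths from the tips to the inner ends of the rails. Apart from their ends, these paths avoid $\Gamma_{\rm out}$, $\partial$, the legs and the wall.

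**Step 4: redrawing.** Regard $\Gamma$ as a topological graph, and split the vertices on $\Gamma_{\rm in}$ until all have degree at most 3. This can be done without creating a bridge. Indeed, if $f_1,\dots,f_4$ are consecutive faces at a vertex, planarity forbids having both $f_1=f_3$ and $f_2=f_4$. So we can split the vertex so that the new edge separates different faces.

After suppressing vertices of degree 2, $\Gamma_{\rm in}$ is now a subcubic graph of bounded size in the disc $W$, attached at the tips and at no more than $2k$ points of $I$. The paths from Step 3 and the legs are disjoint arcs from the boundary of $W$ to the wall. They therefore reach the wall in the cyclic order of the tips and $I$. A large enough wall contains a subdivision of every bounded subcubic graph drawn in a disc, with its boundary leaves at any prescribed well-spaced points in the correct cyclic order. Draw $\Gamma_{\rm in}$ in the wall in this way, and attach it through those paths and as many legs as are needed.

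Adding $\Gamma_{\rm out}\cup\partial$ gives a subgraph $\Gamma'$ of $H$. It is the image of the split graph under a homeomorphism of the state that fixes $\Gamma_{\rm out}$ and everything outside $Q(R)$. Hence it defines a districting $\sigma'$, and every edge of $\Gamma_{\rm out}$ has the same labels in $\sigma$ and $\sigma'$.

**Step 5: comparing $\sigma$ and $\sigma'$.** Let $S$ consist of the tails, rings, rails, legs, wall, and the edges of $\partial$ in $Q(\rho)$. It is connected, lies in $Q(4r)$, contains $\Gamma'\setminus\Gamma_{\rm out}$, and has $O(r)$ edges. More than $Kr$ edges of $\Gamma$ have an end in $Q(r)$, and none of them is in $\Gamma_{\rm out}$. So
$$u=|\Gamma\setminus\Gamma'|\ge Kr-O(r).\tag{4}$$

Consider a precinct that changes district and does not meet $Q(4r)$. From a generic point of it, move horizontally away from $z$ until leaving $Q(R)$. At the end the label is unchanged, so we must cross an edge with a changed side and an unchanged side. Such an edge belongs to $\Gamma\cup\Gamma'$, but not to $\Gamma_{\rm out}$ or to $S$. It therefore belongs to $\Gamma\setminus\Gamma'$.

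Each such edge accounts for at most a constant times $R$ precincts, where the constant depends only on $D$. Thus
$$\|p-p'\|/n\le O(r)+C_D\,\eta\,u,$$
with $C_D$ depending only on $D$. Choose $\eta$ so that $K_1C_D\eta\le\frac12$. Since $\sigma'$ is not a shortcut and $t\le r$, we get $u<O(r)+u/2$. For large $K$ this contradicts (4). $\square$

### 4.3. Counting districtings with sparse borders

To count each districting once, we need a rule that selects one cut, and whose choice can be verified from $O(t)$ bits of information about the two halves.

**The cutting rule.** We use half-open rectangles with integer corners, starting from $[0,n+1)^2$. Let $h(X)$ be the length of the longer side of $X$, and let $d(X)$ be the largest power of 2 that is at most $h(X)/4$. Call $X$ a *leaf* if $h(X)\le t$. If $X$ is not a leaf, fix a *window* of $d(X)$ consecutive integer lines that cross the middle third of a longer side at right angles.

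The *load* of a line in $X$ is the number of vertices of $\Gamma$ that lie in $X$ within distance $D$ of the line. The line is *light* if its load is at most $m_0=\lceil32(2D+1)K\rceil$. If $\sigma$ has no shortcut, then by Lemma 4.2 the loads in the window sum to at most $(2D+1)Kh(X)$. Since $d(X)>h(X)/8$, at least three quarters of the lines in the window are light.

Let $N$ be the least power of 4 exceeding $n$. A *seed* is a sequence $a=(a_1,\dots,a_q)\in\mathbb Z_N^q$. The $i$th *candidate* of $X$ is the line of its window whose coordinate is congruent to $a_i$ modulo $d(X)$. Given $\sigma$ and $a$, we cut each non-leaf rectangle along its first light candidate. Let $\mathcal C(a)$ be the set of districtings for which a light candidate always exists and every leaf reached contains at most $Kt$ vertices of $\Gamma$.

Walks on an explicit expander give a family of $n2^{O(q)}$ seeds with the following property [1; 11, Theorem 3.6]. For every subset of $\mathbb Z_N$ of density at most $\frac14$, at most a fraction $2^{1-q}$ of the seeds lie entirely in that subset. There are $O(n^4)$ rectangles. So for a suitable $q=O(t)$, each districting without a shortcut lies in $\mathcal C(a)$ for all but a fraction $\delta/4$ of the seeds. By Lemma 4.1, some seed in the family satisfies
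$$\pi(\mathcal C(a))\ge1-\delta/2.\tag{5}$$

**Making the tally additive.** We use a device of Park and Phillips [17]. Let $f$ be the population or a vote count. Take a spanning tree of the dual of $H$, rooted at the outer face. If an edge of $H$ is dual to a tree edge, give the side facing the child the total of $f$ over the child's subtree, and give the other side the negative of this. Give all remaining sides the value $0$. The sides facing a precinct then sum to its value of $f$. By cancellation, the sides of $\Gamma$ labeled $i$ sum to the total of $f$ over district $i$.

**The dynamic program.** Fix a seed, and let $\Delta$ be the maximum degree of $H$. A *piece* in $X$ is a labeled set of edges, each with an end in $X$, such that

- condition 1 of Observation 2.1 holds at the vertices in $X$ and their edges,
- at most $4m_0\Delta$ of its edges leave $X$, and
- every component inside $X$ is attached to a leaving edge. For the initial square we require instead that the piece is connected.

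A piece in a leaf is *successful* if it has at most $Kt$ vertices there. Any other piece is successful if it has a light candidate, and its restrictions to the two sides of the first one are successful pieces.

A districting is successful exactly when it lies in $\mathcal C(a)$. The bound on leaving edges is automatic here, because the inner end of such an edge counts toward the load of one of the at most four light cuts that bound $X$.

The *signature* of a piece records:

1. its leaving edges, their labels, and their partition according to components inside $X$;
2. its numbers of vertices and edges, the set of labels it uses, and its contribution to the tally, with each edge charged to one fixed end;
3. the load, capped at $m_0+1$, of every horizontal and vertical line within distance $D$ of $X$ whose coordinate is congruent to some $a_i$ modulo $d(X)$.

There are $O(q)$ lines in item 3, so there are $n^{O(1)}2^{O(q)}$ signatures. If $X$ is cut into $X_1$ and $X_2$, then $d(X_1)$ and $d(X_2)$ divide $d(X)$. So every line recorded for $X$ is also recorded for each half in which it can have positive load. The two signatures therefore determine whether the halves fit together into a piece, the signature of that piece, and whether the cut is its *first* light candidate.

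We can thus compute the number of successful pieces with each signature by summing products over candidates and pairs of signatures. Every successful piece is counted exactly once. In a leaf, a successful piece has $O(1)$ components and at most $Kt$ vertices, so all such pieces can be listed in time $n^{O(1)}2^{O(t)}$. At the initial square we impose condition 2 of Observation 2.1.

In time $(n/\delta)^{O(1)}$ we obtain the exact number of members of $\mathcal C(a)$ with each tally, and hence their total weight. We do this for every seed in the family and keep the one of largest weight, which satisfies (5). To sample from $\pi(\cdot\mid\mathcal C(a))$, choose a signature of the initial square in proportion to its total weight, and then descend through the tables in proportion to the counts. This proves Theorem 1.2. $\square$

## 5. Proof of Theorem 1.1

The uniform weight on $\Sigma(L,\varepsilon)$ is not admissible. We will obtain it from an admissible weight by rejection. This requires that, with reasonable probability, the weighted districting meets the population constraint and uses all but $O(\log n)$ of the allowed length. Throughout this section, $H$ is the grid.

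### 5.1. Self-avoiding walks and channels

The number of $j$-step self-avoiding walks from the origin of $\mathbb Z^2$ is $\mu^{j+o(j)}$, where $2<\mu<3$ [14]. Such a walk is a *bridge of span $a$* if it ends on the line $x=a$ and all its vertices but the first have $0<x\le a$. We use two known results.

**(F1)** (Duminil-Copin and Hammond [9, Theorem 1.1].) For each $v>0$ there is $\kappa>0$ such that, for large $j$, at most $\mu^je^{-\kappa j}$ of these walks reach distance $vj$ from the origin.

**(F2)** (Hammersley–Welsh and Kesten; see [9, Section 2.2].) The sum of $\mu^{-|\gamma|}$ over all bridges $\gamma$ is infinite.

**Observation 5.1.** *For every $\xi>0$ there are $a\ge1$ and a finite family of bridges from $(0,0)$ to $(a,0)$, called blocks, with $\sum\mu^{-|\gamma|}\ge e^{-\xi a}$.*

*Proof.* By (F2), the bridges of some span $a_0\ge1$ have total weight greater than $e^{-\xi a_0/2}$. So does a finite subfamily that is symmetric about the horizontal axis. Concatenate $2j$ of its members. By symmetry and Cauchy–Schwarz, a fraction $\Omega(1/j)$ of the weight ends on the axis. Now take $j$ large. $\square$

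Call a band $[a,a+3r]\times[0,n]$ in the state, with $3r<n$, *$K$-sparse* if it contains at most $Kr$ vertices of $\Gamma$. Horizontal bands are treated symmetrically.

**Lemma 5.2.** *For each $K$ there is $c>0$ such that, for large $r$, every $K$-sparse band contains two half-integer vertical lines, between $cr$ and $r$ apart, with the following properties.*

1. *Each line crosses the same number $m\le2K$ of edges of $\Gamma$. Their heights $u_1<\dots<u_m$ and $v_1<\dots<v_m$ satisfy $|u_i-v_i|\le Kr$.*
2. *Replace the part of $\Gamma$ between the lines by any disjoint paths joining the $i$th crossing on the left to the $i$th crossing on the right, with the first and last along $\partial$. The result is a districting with the same labels outside the lines.*

We call the region between the lines a *channel*, and the new paths a *filling*.

*Proof.* Since $\Gamma$ is connected, a component of its restriction to the band that meets the middle third has at least $r$ vertices. So there are at most $K$ such components, each of diameter at most $Kr$.

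At least $r/2$ of the half-integer lines in the middle third cross at most $2K$ edges. For such a line, let $\Gamma^-$ be the part of $\Gamma$ to its left, and record

- the labels and band components of the crossing edges, in order;
- their partition according to components of $\Gamma^-$;
- the set of labels in $\Gamma^-$, and its number of edges minus its number of vertices.

The last number lies between $-2K$ and $k$. So there are boundedly many records, and two lines at distance at least $cr$ have the same one. The band components give property 1. The rest of the record shows that a filling preserves both conditions of Observation 2.1. $\square$

Any two increasing sequences of $m$ heights can be joined in $m$ columns by a *parallel filling*. Each path makes one vertical move, in its own column. The paths that rise move first, from the top down, and then the paths that fall move, from the bottom up.

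For a constant $b$ and a wide enough channel, we also have a *$b$-spread filling*. Use parallel fillings at both ends to move the heights by $O(1)$ until they are $10b$ apart. Between the ends, use a parallel filling whose vertical moves are $10b$ columns apart. In this middle part, each path consists of at most three straight segments, and different paths are at distance at least $10b$.

### 5.2. Restoring population balance

**Lemma 5.3.** *Suppose that each precinct has population 1. For fixed $k$ and $C$ there are $\theta>0$ and $C'$ with the following property. Let $\ell(\sigma)\le Cn$, and let $p^*\in\mathbb Z^k$ have sum $n^2$ and entries at least $n^2/(2k)$. If $x=\|p(\sigma)-p^*\|\le\theta n^2$, then there is a districting $\sigma'$ with*
$$p(\sigma')=p^*,\qquad \ell(\sigma')\le\ell(\sigma)+C'(1+x/n),$$
*such that $\sigma$ can be recovered from $\sigma'$ and $C'\log n$ further bits.*

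*Proof.* Divide the state into an $N\times N$ array of nearly equal cells, where $N$ is a large constant. Being connected and of length $O(n)$, $\Gamma$ meets $O(N)$ cells. Call the other cells *clean*.

Each district has $\Omega(N^2)$ clean cells, which occupy $\Omega(N)$ rows and $\Omega(N)$ columns. Say that two districts are *linked* if they have clean cells in a common row or column. The rows occupied by district $i$ and the columns occupied by district $j$ meet in $\Omega(N^2)$ cells, and one of these is clean. So the graph of links is connected. Fix a spanning tree $\mathcal T$ of it, with a pair of cells witnessing each edge.

The *core* of a cell is the concentric rectangle with half its side lengths. We will perform $O(1)$ operations, which keep the borders within distance $O(\theta n)$ of $\Gamma$. For small $\theta$, the cores of clean cells therefore stay free of borders and keep their districts.

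At most $4|V(\Gamma)|/K$ positions give a band that is not $K$-sparse. Choose the constant $K$ so that, throughout, this is less than a tenth of the width of a core.

**Preparing for small transfers.** A *site* is a $4\times4$ square of precincts that meets the border graph exactly in a straight line through its center. At a site, one precinct can be moved across the line in either direction, at the cost of two edges.

Let $T$ be a constant chosen below. For each edge of $\mathcal T$, take a sparse band of large constant width that passes through both cores and avoids all sites made so far. Give its channel a 1-spread filling, and mark $T$ disjoint sites on each path off $\partial$. The paths between the two cores separate a chain of districts leading from one core to the other. Hence the pairs of districts that share $T$ sites form a connected graph. Lengths and populations have changed by $O(1)$.

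**Large transfers.** Suppose that we wish to move $y$ precincts from district $i$ to district $j$, where $ij\in\mathcal T$ and the two cores lie in one column of cells. Let $d_0$ be half the width of the cores, and put $s=\lceil y/d_0\rceil$ and $d=\lfloor y/s\rfloor$. Let $r$ be a constant, independent of $T$, large enough for Lemma 5.2 and for parallel fillings.

If $d\le3r$, then $y=O(1)$ and we do nothing. Otherwise there are two sparse bands, one the translate of the other by $d$, that pass through both cores and avoid all sites. Give their channels parallel fillings, one after the other.

Between the two channels, delete $s$ consecutive rows in the middle of the core of $i$, and insert $s$ rows in the middle of the core of $j$. This translates the material between those places vertically by $s$. The crossings on the inner sides of the channels keep their order and labels, and move by at most $s$. Reconnect them by parallel fillings. The labeled plane graph is unchanged up to subdivision, so we again have a districting, and all sites survive.

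The length grows by $O(s)$. Each of the $d+O(1)$ columns between the channels moves exactly $s$ precincts from $i$ to $j$. In each of the $O(1)$ columns of the channels, $O(s)$ precincts change. So we have made the desired transfer with error $O(s)$, where the constant does not depend on $T$.

**Conclusion.** One large transfer along each edge of $\mathcal T$ reduces $\|p-p^*\|$ to $O(1+x/n)=O(n)$. In a second round $s=O(1)$, so the discrepancy falls to a constant independent of $T$. Take $T$ to be this constant, and remove the remaining discrepancy at the sites. Each operation can be undone from $O(1)$ integers and $O(1)$ labeled edges. $\square$

### 5.3. Using up the allowed length

The next lemma says that, for $\lambda$ close enough to $1/\mu$, borders of length at most $Cn$ gain weight by becoming slightly longer. Populations may be arbitrary integers in $[0,D]$.

**Lemma 5.4.** *Fix $k$, $C$ and $c_0>0$. There is a rational $\lambda\in[\frac13,1/\mu)$ such that for every $A$ there is an $A'$ with the following property. Let $E=\ell+J(p)$, where $J$ satisfies (2). Let $\mathcal F$ be any set of districtings with $\ell\le Cn$ and at least $c_0n^2$ precincts in each district. Then there is a set $\mathcal F'$ of districtings with*
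$$\sum_{\sigma'\in\mathcal F'}\lambda^{E(\sigma')}\ge4\sum_{\sigma\in\mathcal F}\lambda^{E(\sigma)},$$
*such that each member of $\mathcal F'$ exceeds some member of $\mathcal F$ by at most $A'\log n$ in both $\ell$ and $E$.*

*Proof.* Let $\sigma\in\mathcal F$. One of the at most $3k$ paths that make up $\Gamma\setminus\partial$ has width or height at least $c_1n$, for a constant $c_1>0$. Otherwise all but $3kc_1n$ rows, and all but $3kc_1n$ columns, of precincts would lie in a single district. This would leave at most $(3kc_1n)^2$ precincts for the others.

Put $r=\lceil A_1\log n\rceil$, where $A_1$ is chosen last. The path crosses $\Omega(n/r)$ disjoint bands, so one of them is $K$-sparse, for a constant $K=K(k,C,c_0)$. Fix a channel in this band. Group the members of $\mathcal F$ according to their channel and their labeled borders outside it, including the crossing edges. We compare the old contents of the channel, over one group, with a family of fillings. Edges of $\partial$ are not counted.

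Each old content consists of $O(1)$ paths with $O(r)$ edges in all, and one of these paths has width at least $cr-1$. Choose the starting points and lengths of the paths. Apply (F1) to the crossing path and the bound $\mu^{j+o(j)}$ to the others. This gives
$$\sum_{\text{old}}\mu^{-\#\text{edges}}\le n^{O(1)}e^{-\kappa r},\tag{6}$$
where $\kappa>0$ and the exponent of $n$ depend only on $k$ and $K$.

For the new contents, put $K'=2K(K+1)$, and take the blocks of Observation 5.1 with $\xi=\kappa/(4K')$. Let $b$ bound their lengths. A $b$-spread filling has at most $K'r+O(1)$ edges. Replace each straight segment of its middle part, except for $O(1)$ edges at either end, by an arbitrary concatenation of blocks. Each block stays within distance $b$ of its segment, so the paths remain self-avoiding and disjoint. These fillings have at most $Tr$ edges, where $T=T(k,K)$, and
$$\sum_{\text{new}}\mu^{-\#\text{edges}}\ge e^{-\kappa r/4-O(1)}.\tag{7}$$
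Choose $\lambda<1/\mu$ with $(\lambda\mu)^T\ge e^{-\kappa/4}$. This choice does not depend on $A$ or $A_1$.

Two contents, old or new, assign a precinct to the same district unless one of them has a vertical edge in its row. So their population vectors differ by $O(r^2)$, and their values of $J$ differ by at most $A(\log n+1)$. By (6) and (7), the total of $\lambda^E$ over the new districtings is at least $n^{-O(1+A)}e^{\kappa r/2}$ times its total over the group. Choose $A_1$ so that this factor exceeds $8n^2$.

A new districting and a channel determine the group, so each new districting arises from at most $2n^2$ groups. Let $\mathcal F'$ be the set of all new districtings. $\square$

### 5.4. Completing the proof

We may take all precinct populations to be 1. Let $\mathcal P$ be the set of integer vectors with sum $n^2$ that satisfy the tolerance. If $\mathcal P$ is empty, then so is $\Sigma=\Sigma(L,\varepsilon)$. Otherwise let $x(p)$ be the distance from $p$ to $\mathcal P$ in the $1$-norm. Take $\lambda$ from Lemma 5.4 with $c_0=1/(2k)$, and for a large constant $A$ put
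$$J(p)=\begin{cases}0,&p\in\mathcal P,\\ A\big(\log n+x(p)/n\big),&p\notin\mathcal P,\end{cases}\qquad E=\ell+J(p),\qquad w=\lambda^E\,\mathbf 1_{\{E\le L\}}.$$
This weight is admissible, and the grid has growth $(B,\nu)$ for some constants $B$ and $\nu\in(\mu,1/\lambda)$. By Theorem 1.2, the corresponding distribution $\pi=w/Z$ is tractable. If $Z=0$ then $\Sigma=\emptyset$, so assume $Z>0$.

If $w(\sigma)>0$, then $x(p)\le Cn^2/A\le\theta n^2$. If also $p(\sigma)\notin\mathcal P$, Lemma 5.3 gives a districting $\sigma'$ with $p(\sigma')\in\mathcal P$ and
$$E(\sigma')\le E(\sigma)-(A-C')\log n.$$
Each $\sigma'$ arises from at most $2^{C'\log n}$ districtings, and $\lambda<\frac12$. So $\pi(\Sigma)\ge\frac34$ for large $A$.

Next apply Lemma 5.4 to $\mathcal F=\{\sigma\in\Sigma:\ell\le L-A'\log n\}$. Every member of $\mathcal F'$ has $E\le L$, so $\pi(\mathcal F)\le\frac14$. Therefore
$$\pi\{\sigma\in\Sigma:\ \ell(\sigma)>L-A'\log n\}\ge\tfrac12.$$

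Now draw $\sigma\sim\pi$. Reject it if $\sigma\notin\Sigma$, and otherwise accept it with probability $\lambda^{L-\ell(\sigma)}$. An accepted districting is uniform on $\Sigma$. The acceptance probability $\alpha$ is at least $\frac12\lambda^{A'\log n}=n^{-O(1)}$, and $|\Sigma|=\alpha Z\lambda^{-L}$.

Acceptance depends only on the tally. So Theorem 1.2, applied with accuracy $\delta n^{-O(1)}$, gives the count, the distribution of the tally, and the sampler. $\square$

---

# Supplement

## S1. Unequal populations

*Proof of Corollary 3.1.* We may assume $\eta\le\frac14$. Let $P$ be the total population, and put
$$x(p)=\max\Big(\varepsilon,\ \max_i|kp_i/P-1|\Big),\qquad J(p)=A_0\,n\,(x(p)-\varepsilon),\qquad A_0=\frac{C+1}{\eta}.$$
Since $P\ge n^2/D$, the function $J$ satisfies (2). In case (a), use the weight $\lambda^{\ell+J}$. In case (b), use $\lambda^{\ell+J}\mathbf 1_{\{\ell\le L\}}$, with $\lambda$ from Lemma 5.4 for $c_0=1/(4kD^2)$. Theorem 1.2 applies to both.

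The borders consist of at most $3k$ paths, so $\sum_\sigma\lambda^{\ell(\sigma)}\le n^{O(1)}$. Also $Z\ge\lambda^{Cn}$, because $\Sigma(L,\varepsilon)\ne\emptyset$. Hence
$$\pi(x>\varepsilon+\eta)\le n^{O(1)}\lambda^n=o(1).$$
The function $x$ takes $O(n^2)$ values, so some $\varepsilon'\in[\varepsilon,\varepsilon+\eta]$ has $\pi(x=\varepsilon')\ge n^{-3}$. In case (b), Lemma 5.4 gives $\pi(x\le\varepsilon+\eta,\ \ell\le L-A'\log n)\le\frac14$. So there we can require that $\pi(x=\varepsilon',\ \ell>L-A'\log n)\ge n^{-3}$.

Reject a sample if $x>\varepsilon'$. Otherwise accept it with probability $\lambda^{A_0n(\varepsilon'-x)}$, multiplied in case (b) by $\lambda^{L-\ell}$. Accepted samples have the required distribution, and the acceptance probability is at least $n^{-O(1)}$. We find a suitable $\varepsilon'$ by estimating all the acceptance probabilities from the distribution of $(\ell,p)$, without using the votes. We then conclude as in Section 5.4. $\square$

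## S2. Maps showing that $1/\mu$ is best possible

We prove Theorem 1.3. As in [15], we reduce from Hamiltonicity by rewarding the border for each gadget it visits. Here the reward comes from the dense phase of the self-avoiding walk (compare [13]). Since precincts must have bounded size, we cannot forbid travel between any two gadgets, and must estimate its cost instead.

**The map.** It is NP-complete to decide whether a connected induced subgraph of $\mathbb Z^2$ of minimum degree at least 2 has a Hamilton cycle [12]. Let $v_0$ be the lowest vertex in the leftmost column of such a graph. Every Hamilton cycle uses the edge from $v_0$ to $v_0+(0,1)$. Add the lattice points $u_1,u_2$ immediately to the left of these two vertices, and one further vertex $*$ adjacent only to $u_1$ and $u_2$. The resulting graph $G$ is Hamiltonian if and only if the original graph is. Let $N$ be its number of lattice vertices, which we may assume is large, and put
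$$h=N^3,\qquad s=N^4,\qquad M=N^6=h^2.$$

Choose an integer $D_0$ with $z:=\lambda^{D_0}\le10^{-3}$. Start with the lattice lines of mesh $D_0$, and measure distances in these *coarse* units. For each lattice vertex $v$ of $G$, add all edges of $\mathbb Z^2$ in the square of radius $s$ about $Mv$. Call this square a *city*.

Take a state of side $O(NM)$ whose left side is at distance $M$ from $Mu_1$ and $Mu_2$, and whose other sides are at distance at least $2M$ from all city centers. The boundary $\partial$ represents $*$. This is a $D$-map, with $D$ depending only on $\lambda$. Up to numbering, its 2-districtings are the paths with both ends on $\partial$ that otherwise lie in the interior of the state.

**Cities.** Let $U=\sum_F\lambda^{|F|}$, where $F$ ranges over unions of disjoint paths in a city with all ends on the city's boundary.

First, $U\ge e^{\Omega(s^2)}$. Indeed, for $\xi<\log(\lambda\mu)$ the blocks of Observation 5.1 have total $\lambda$-weight at least $(\lambda\mu)^ae^{-\xi a}>1$. A city holds $\Omega(s)$ disjoint lanes, each of $\Omega(s)$ blocks.

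Second, the paths in a city that join the midpoints of two given sides have total weight at least $Ue^{-O(s)}$. To see this, peel ten layers of $\mathbb Z^2$ from the city, and keep only the edges of $F$ with an end in the remaining square. These form disjoint paths ending at distinct non-corner vertices $e_1,\dots,e_{2m}$, in cyclic order, of the first surrounding layer.

Join each $e_{2i-1}$ to $e_{2i}$ by a *cap*, which steps out to the second layer, runs along it, and steps back. We obtain disjoint cycles. While there is more than one cycle, some two consecutive caps lie on different cycles. Delete their outward steps at $e_{2i}$ and $e_{2i+1}$, and join the loose ends along the first and second layers. This merges the two cycles.

Finally, open the remaining cycle at an edge of the second layer, and lead its ends to the two midpoints through the outer layers. If $m=0$, simply join the midpoints. Only $O(s)$ edges lie in the peeled layers, so the construction changes weights by a factor $e^{O(s)}$ and is at most $e^{O(s)}$-to-one. This proves the claim.

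**Travel between cities.** A coarse step has weight $z$, and the coarse self-avoiding walks from a given point have total weight at most 2. Let $\beta$ be the total weight of the coarse bridges of span $h$, and put $\Lambda=\beta^h$. Since $z^h\le\beta\le2(3z)^h$, we have $z^M\le\Lambda\le e^{-M}$. We need three estimates.

(i) *The walks from a given point that advance at least $M-2s$ in some coordinate have total weight at most $\Lambda e^{O(s)}$.* Such a walk crosses $h-2N$ consecutive slabs of width $h$. In each slab it contains a bridge, which ends at its first visit to the far side and starts at its last previous visit to the near side. The pieces before, between and after the bridges each contribute a factor of at most 2. The total is at most $4\cdot2^h\beta^{h-2N}\le\Lambda e^{O(s)}$.

(ii) *The walks from a given point with at least $2M-4s$ steps have total weight at most $\Lambda e^{-M+O(s)}$.* Their weight is at most $2(3z)^{2M-4s}$, and $9z<1/e$.

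(iii) *For each edge of $G$, the walks that join the facing midpoints (or the midpoint and $\partial$) and stay within distance $4h$ of the segment between them have total weight at least $\Lambda e^{-O(h)}$.* The bridges with at most $2h$ steps have weight at least $\beta/2$. Use one in every slab but the last, reflected so that its transverse displacement points toward the segment. Each slab contributes at least $\beta/4$. Finish with $O(h)$ steps in the last slab. These corridors are pairwise disjoint, since $4h<s$.

**Comparison.** Suppose that $G$ is Hamiltonian. By (iii) and the second estimate for cities, the paths that follow one fixed Hamilton cycle have total weight at least
$$W=U^N\Lambda^{N+1}e^{-O(Ns)}.$$

An arbitrary path splits into its parts in the cities and coarse excursions outside them. The first excursion starts on $\partial$. The others start at distinct points among the $O(Ns)$ coarse vertices on city boundaries. So the total weight of all possible sets of excursions is $e^{O(Ns)}$. The paths that miss a city therefore have total weight at most
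$$U^{N-1}e^{O(Ns)}\le We^{O(NM)-\Omega(s^2)}=o(W).$$

A path that visits every city makes at least $N+1$ excursions between different vertices of $G$, and (i) applies to each. If these excursions do not form a Hamilton cycle of $G$, then either there are at least $N+2$ of them, or one joins nonadjacent vertices and falls under (ii). Such paths have total weight at most
$$U^N\Lambda^{N+1}e^{-M+O(Ns)}=o(W).$$

Hence a sample from $\pi$ exhibits a Hamilton cycle of $G$ with probability $1-o(1)$. A sampler with error at most $\frac12$ would find one with probability at least $\frac12-o(1)$, which would give $\mathrm{NP}=\mathrm{RP}$. $\square$
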